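# Crossing of Purely Dynamical Fermion Masses in Two Dimensions beyond the Constant Approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how the dynamically generated part of a fermion mass depends on the bare mass $M$ in two-dimensional QED with a massive vector field. The quenched ladder Schwinger-Dyson equation is treated rigorously, with its full momentum dependence. We prove that above a fixed coupling the purely dynamical mass decreases strictly with $M$, which settles a conjecture of Matsuyama. The order of two purely dynamical masses is reversed between weak and strong coupling if and only if $M_1M_2<1$, so every such pair crosses. When one fermion is heavy, there is exactly one crossing if $M_1M_2<1$ and none otherwise. The duality relation known from the constant approximation becomes exact in the heavy limit. Near the threshold $M_1M_2=1$ it fails, and we compute the correction.

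## 1 Introduction

The mass of an interacting fermion has two sources, the bare mass and the interaction. Two-dimensional electrodynamics [2], [3] is a simple setting in which to compare them, and its ladder approximation has been studied for this purpose [4].

Matsuyama [1] recently considered the *purely dynamical mass* $U$, the mass at zero momentum minus the bare mass. He replaced the mass function inside the Schwinger-Dyson integral by a constant. In this approximation, and in units of the vector mass, two bare masses with $M_1M_2<1$ give the same $U$ at a particular coupling. There they obey the duality relation

$$(M_1+U)(M_2+U)=1. \tag{1}$$

For the integral equation itself, Ref. [1] tabulates numerical crossings for nine pairs of masses. They occur at couplings 1.3 to 4.6 times the approximate ones, so the constant approximation is not quantitatively reliable. Ref. [1] also conjectures that at large coupling the fermion with zero bare mass has the largest $U$.

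In this paper we prove the crossing and the conjecture for the integral equation, and we determine what becomes of Eq. (1) in two limits.

Earlier rigorous studies of ladder equations concern mainly the existence and shape of solutions [5], [6], [7]. A decrease of the dynamical component with the current mass was found numerically in models of QCD [8]. At strong coupling our equation behaves like an algebraic gap equation of Munczek-Nemirovsky type [9], but we do not assume this.

The main difficulty is that the integrand decreases with the mass function at low momentum and increases at high momentum. Ordinary comparison arguments therefore fail. We recover a maximum principle from a representation of a quotient of Bessel functions due to Grosswald and Ismail [10], and combine it with two exact sum rules.

The plan is as follows. Sec. 2 gives the model, and Sec. 3 gives the equation and our results. Strong coupling and heavy fermions are treated in Sec. 4, and crossing and duality in Sec. 5. Sec. 6 contains the conclusions and states what remains open. Some details are placed in Appendices.

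## 2 Massive Proca $QED_2$

In the Feynman gauge the Lagrangian density is

$$\mathcal L=-\tfrac14F_{\mu\nu}F^{\mu\nu}+\tfrac12\mu^2A_\mu A^\mu-\tfrac12(\partial_\mu A^\mu)^2+\bar\psi(i\gamma^\mu\partial_\mu-e\gamma^\mu A_\mu-m)\psi .$$

We measure masses and momenta in units of $\mu$. The two parameters are $g=e^2/(2\pi\mu^2)>0$ and $M=m/\mu\ge0$. We work throughout in the quenched ladder approximation, where this gauge has no wave function renormalization [1].

## 3 Schwinger-Dyson Equation

Let $s=p^2$ and $t=k^2$ be squared Euclidean momenta. We regard functions of $s$ also as radial functions on $\mathbb R^2$. The equation for the mass function, Eq. (10) of [1], is

$$b=M+u,\qquad u=g\mathcal K\sigma,\qquad \sigma=\frac{b}{t+b^2}, \tag{2}$$

where

$$\mathcal Kf(s)=\frac1\pi\int\frac{f(k)\,d^2k}{1+|p-k|^2}=\int_0^\infty\mathcal K(s,t)f(t)\,dt,\qquad \mathcal K(s,t)=\frac1{\sqrt{(s+t+1)^2-4st}} .$$

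The total mass is $\beta=b(0)$. The purely dynamical mass, called $b_p$ in [1], is $U(M,g)=u(0)$. We put

$$D(t)=\frac1{1+t},\qquad w=\frac{\partial\sigma}{\partial b}=\frac{t-b^2}{(t+b^2)^2},\qquad w_\pm=\max(\pm w,0).$$

Integrals without a stated measure are over $dt$, and $C,c$ denote positive constants independent of $M$ and $g$. Directly from the definitions,

$$\sigma\le\frac1{2k},\qquad |w|\,b\le\sigma,\qquad |w|\le\frac1t,\qquad w_-\le\frac1{b^2+3t}. \tag{3}$$

Eq. (2) has a unique positive solution, and $u\le\pi g/2$. The function $U$ is continuous, and it is analytic for $M>0$, $g\ge0$. These preliminary facts are checked by standard methods in Appendix A.

With $y=1/(1+t)\in(0,1]$ we have $[(1+t)\mathcal K(s,t)]^{-2}=1-2sy+s(s+4)y^2$. Hence

$$\frac1{1+s}\le(1+t)\mathcal K(s,t)\le\sqrt{1+s/4}. \tag{4}$$

It follows that any function $v=a+\mathcal Kf$ with a constant $a\ge0$ and $f\ge0$ satisfies

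$$\frac{v(0)}{1+s}\le v(s)\le v(0)\sqrt{1+s/4}. \tag{5}$$

Applying this to $b$ gives $\sigma\ge\beta/[(1+t)(t+\beta^2)]$, and so

$$U\ge g\beta\int\frac{1}{(1+t)^2(t+\beta^2)}. \tag{6}$$

For $0\le M_1<M_2$, write $U_i=U(M_i,g)$ and $\beta_i=M_i+U_i$. A *crossing* is a coupling $g>0$ at which $U_1=U_2$. Our results are the following.

**Theorem 1.** *As $g+M\to\infty$, uniformly in $g,M>0$,*

$$U(M+U)\sim g\ln(g+M^2),\qquad \partial_MU\sim-\frac{U}{M+2U},\qquad g\,\partial_gU-U\sim-\frac{U^2}{M+2U}. \tag{7}$$

*In particular, there is $N$ such that the last two quantities are negative whenever $g+M\ge N$. For $g\ge N$, $U$ is strictly decreasing on the whole half-line $M\ge0$. For fixed masses, $U_1-U_2\to(M_2-M_1)/2$ as $g\to\infty$.*

**Theorem 2.** *There are constants $g_1>0$ and $M_*$ with the following properties.*

*(a) If $M_1M_2<1$, then $U_1<U_2$ for small $g$ and $U_1>U_2$ for $g\ge N$. Hence a crossing exists.*

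*(b) If $M_1M_2\ge1$, then $U_1>U_2$ both for $g\le g_1$ and for $g\ge N$.*

*(c) If $M_2\ge M_*$, there is exactly one crossing when $M_1M_2<1$, and none when $M_1M_2\ge1$. At this crossing, as $M_2\to\infty$,*

$$\beta_1\beta_2\to1,\qquad g\ln M_2^2=1-M_1M_2+o(1).$$

**Theorem 3.** *Fix $0<M\le1$, and let $(M_1,M_2)\to(M,1/M)$ with $\varepsilon=1-M_1M_2>0$. There is exactly one crossing $g_*$ near zero. If $g_c$ is its value in the constant approximation, then*

$$g_*/g_c\to\rho(M),\qquad \beta_1\beta_2=1+(\rho(M)-1)\,\varepsilon+o(\varepsilon). \tag{8}$$

*The factor $\rho$ is given in Eq. (26) and satisfies $1<\rho(M)<\infty$. In particular,*

$$\rho(1)=\frac9{16-15\ell}=2.10\ldots,\qquad \ell=\sum_{n\ge0}\left[\frac1{(3n+1)^2}-\frac1{(3n+2)^2}\right]=0.7813\ldots$$

## 4 Analytical Study at Strong Coupling or Large Mass

In this section we prove Theorem 1. We take $M>0$ and $g+M$ large. Appendix B shows that then $b^2+3t\ge3g/2$ at every momentum. By Eq. (3),

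$$g\,w_-\le\frac{g}{b^2+3t}\le\frac23. \tag{9}$$

### 4.1 Maximum Principle

**Lemma.** *Let $v=a_0+a_1D+\mathcal Kf$, with constants $a_0$ and $a_1\ge0$, and $f\in L^2(\mathbb R^2)$. Suppose that $v\ge0$ and $f\ge-\frac23v$ everywhere, and that the second inequality is strict on a set of positive measure. Then $v$ has no zero.*

To prove this, introduce the averaging operator

$$\mathcal Af(p)=\frac1\pi\int\frac{f(p+q)\,d^2q}{(1+q^2)^2},\qquad \mathcal A1=1 .$$

In position space, with $r=|x|$, the operators $\mathcal K$ and $\mathcal A$ multiply by the Bessel functions $2K_0(r)$ and $rK_1(r)$. The Grosswald-Ismail representation [10] at order zero reads

$$\frac{rK_1(r)}{K_0(r)}=\frac4{\pi^2}\int_0^\infty\frac{r^2}{r^2+z^2}\,\frac{dz}{z\,[J_0(z)^2+Y_0(z)^2]} .$$

We insert

$$\frac{r^2}{r^2+z^2}=\frac{z^2}{2\pi}\int(1-\cos q\cdot x)\,K_0(z|q|)\,d^2q$$

and obtain

$$\frac{rK_1(r)}{2K_0(r)}=\int(1-\cos q\cdot x)\,\nu(q)\,d^2q,\qquad \nu(q)=\frac1{\pi^3}\int_0^\infty\frac{zK_0(z|q|)\,dz}{J_0(z)^2+Y_0(z)^2}. \tag{10}$$

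It is known that $z(J_0^2+Y_0^2)\le2/\pi$ [11, §13.74]. Also $\int_0^\infty z^2K_0(z)\,dz=\pi/2$ and $(1+q^2)^2\ge2\sqrt2\,|q|^3$. Therefore

$$\nu(q)\ge\frac1{4\pi|q|^3}\ge\frac23\cdot\frac1{\pi(1+q^2)^2}. \tag{11}$$

Fourier transformation of Eq. (10) gives

$$\int\nu(q)\Big[v(p)-\tfrac12v(p+q)-\tfrac12v(p-q)\Big]d^2q=a_1D(s)^2+\mathcal Af(p).$$

The interchange of integrals is allowed because $K_0$ and $rK_1$ belong to $L^1\cap L^2(\mathbb R^2)$.

Suppose $v(p)=0$. By Eq. (11), the left side is at most $-\frac23\mathcal Av(p)$. By hypothesis, the right side is strictly greater than $-\frac23\mathcal Av(p)$. This contradiction proves the Lemma.

### 4.2 Total Mass

Let $\Lambda>M$ be the largest root of

$$\Lambda(\Lambda-M)=gL,\qquad L=\ln(1+\Lambda^2/4),$$

and put $V=\Lambda-M=gL/\Lambda$. We have $\Lambda>\sqrt g$ for $g\ge7$, and $\Lambda^2\le M^2+2gL$. Hence $\Lambda\to\infty$ and $L\sim\ln(g+M^2)$.

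*Upper bound.* Define

$$\bar u=g\mathcal K\big[\Lambda^{-1}1_{k\le\Lambda}+\sigma1_{k>\Lambda}\big].$$

For $p\le\Lambda/2$, the disc $|k-p|\le\Lambda/2$ alone gives $\bar u\ge V$. The difference $\bar u-u$ equals $\mathcal Kf$ with $f=g(\Lambda^{-1}-\sigma)1_{k\le\Lambda}$, and it vanishes at infinity.

Suppose that this difference has a negative minimum $-a_0$. Then $v=a_0+\mathcal Kf$ is nonnegative and has a zero. We check that $f\ge-\frac23v$.

- For $\Lambda/2<k<\Lambda$ we have $f>0$, because $\sigma\le1/(2k)$. For $k>\Lambda$ we have $f=0$.
- If $k\le\Lambda/2$ and $b\ge\Lambda$, then $\sigma\le1/\Lambda$, so $f\ge0$.
- If $k\le\Lambda/2$ and $b<\Lambda$, then $\Lambda-b\le\bar u-u\le v$. Integrating the last bound of Eq. (3) from $b$ to $\Lambda$ and using Eq. (9), we get
$$-f\le g\Big[\frac b{t+b^2}-\frac\Lambda{t+\Lambda^2}\Big]\le\tfrac23(\Lambda-b)\le\tfrac23v .$$

This contradicts the Lemma. Thus $u\le\bar u\le g\mathcal K[\min(1/\Lambda,1/k)]$.

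The last expression is a convolution of radially decreasing functions. It is largest at $p=0$, where it is at most $g(L+4)/\Lambda$. For $p\ge\Lambda$ we split the integral at $|k-p|=p/2$, and use $|k-p|\ge\max(p/2,k/3)$ in the outer part. This gives the bound $(g/p)[2\ln(1+p^2/4)+24]$. Altogether,

$$u\le V\min\Big(1+\frac4L,\ C\sqrt{\Lambda/p}\Big),\qquad b\le\Lambda\Big(1+\frac4L\Big)\le2\Lambda. \tag{12}$$

*Lower bound.* Let $R=\Lambda/4$, and let $\underline b$ be the minimum of $b$ on the disc $k\le R$. On this disc,

$$\sigma=\frac1{b+t/b}\ge\frac{\underline b}{2\Lambda\underline b+R^2},\qquad \mathcal K1_{k\le R}\ge\ln\frac{1+\sqrt{1+4R^2}}2\ge\frac L3 .$$

The logarithm is the value of $\mathcal K1_{k\le R}$ at the edge of the disc. Eq. (2) then gives $2\Lambda\underline b+R^2\ge gL/3$.

If $M\ge\Lambda/4$, then $\underline b\ge\Lambda/4$. Otherwise $gL\ge3\Lambda^2/4$, and we get $\underline b\ge3\Lambda/32$. In both cases,

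$$b\ge\Lambda/11\quad(k\le\Lambda/4),\qquad \sigma\le11/\Lambda\quad(\text{all }k). \tag{13}$$

Now put $\eta=L^{-1/8}$. For $k\le2\eta\Lambda$, Eqs. (12) and (13) give $1/\sigma\le\Lambda(1+4/L+44\eta^2)$. For $p\le\eta\Lambda$, the disc $|k-p|\le\eta\Lambda$ contributes the factor $\ln(1+\eta^2\Lambda^2)\sim L$. Together with Eq. (12), this shows that

$$u=V(1+o(1))\quad\text{uniformly for }p\le\eta\Lambda. \tag{14}$$

In particular $U\sim V$ and $M+U\sim\Lambda$. This is the first relation in Eq. (7).

### 4.3 Purely Dynamical Mass

Define the response function $\zeta$ as the bounded solution of

$$\zeta=gD+g\mathcal K[w\zeta].$$

It exists, is unique, and is $O(\ln t/t)$ at infinity (Appendix A). Since $\mathcal K$ is symmetric, every $f=O(D)$ satisfies

$$\int\zeta\,(f-gw\,\mathcal Kf)=g\,\mathcal Kf(0). \tag{15}$$

If a bounded $v$ obeys $v=j+g\mathcal K[wv]$, the choice $f=wv$ gives $v(0)=j(0)+\int\zeta wj$. The functions $\partial_Mb$ and $g\partial_gb$ obey this equation with $j=1$ and $j=u$. Therefore

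$$\partial_MU=\int\zeta w,\qquad g\,\partial_gU-U=\int\zeta wu. \tag{16}$$

*Sum rules.* The choice $f=\sigma$ in Eq. (15) gives

$$\int\zeta\,(\sigma-wu)=U. \tag{17}$$

A second rule follows from scaling. Put $\phi=b-p\cdot\nabla b$ and $\omega=g\mathcal A\sigma$. Differentiation gives $w\phi=-\sigma-k\cdot\nabla\sigma$. Rescaling $p$ and $k$ together in Eq. (2) gives

$$p\cdot\nabla u=g\mathcal K[k\cdot\nabla\sigma]+2\omega .$$

Thus $\phi=(M+2u-2\omega)+g\mathcal K[w\phi]$. The function $\phi$ is bounded, and $\phi(0)=M+U$. Hence

$$\int\zeta w\,(M+2u-2\omega)=2\omega(0)-U. \tag{18}$$

Adding Eqs. (17) and (18), and using $\sigma+wb=2t\sigma/(t+b^2)$, we find

$$\int\zeta\,\frac{t\,\sigma}{t+b^2}=\omega(0)+\int\zeta w\omega. \tag{19}$$

*Positivity of $\zeta$.* Suppose that $\zeta/b$ has a negative minimum $-\lambda$. Then $v=\zeta+\lambda b$ is nonnegative, has a zero, and satisfies

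$$v=\lambda M+gD+g\mathcal K[wv+\lambda(\sigma-wb)].$$

Here $\sigma-wb=2b\sigma^2>0$, and $gw\ge-\frac23$ by Eq. (9). This contradicts the Lemma, so $\zeta\ge0$.

*Size of $\zeta$.* Let $E=\{k\ge\Lambda/11\}$. By Eq. (13), $w<0$ outside $E$, and $\sigma\ge c/\Lambda$ there. Also $\sigma-w_+u\ge0$ everywhere. Keeping only the integral over the complement of $E$, we obtain

$$\mathcal K[\sigma-w_+u]\ge c\Lambda D\quad\text{on }E.$$

Take $\lambda=1/(c\Lambda)$ and $v=(\zeta-\lambda u)_+1_E$. On $E$,

$$\zeta-\lambda u\le gD-\lambda g\mathcal K[\sigma-w_+u]+g\mathcal K[w_+v]\le g\mathcal K[w_+v].$$

The operator $g\mathcal Kw_+$ is a contraction in the norm $\sup|v|/b$ (Appendix A). So $v=0$, which means

$$\zeta\le Cu/\Lambda\quad\text{on }E. \tag{20}$$

By Eqs. (12) and (20) and $|w|\le1/t$, the set $E$ contributes at most $CV/\Lambda$ to $\int\zeta|w|$. Outside $E$ we have $\sigma-wu\ge\sigma\ge|w|\Lambda/11$, and the integrand of Eq. (17) is nonnegative everywhere. Consequently

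$$\int\zeta|w|\le CV/\Lambda. \tag{21}$$

*Concentration at low momentum.* Eq. (13) gives $\omega\le11V/L$. By Eq. (21), the right side of Eq. (19) is therefore at most $CV/L$. We put $\delta=L^{-1/4}$ and divide the region $k>\eta\Lambda$ into two parts.

Where $b\ge\delta\Lambda$, we have $|w|\le\sigma/(\delta\Lambda)$ and $t/(t+b^2)\ge\eta^2/5$. By Eq. (19), this part contributes to $\int\zeta|w|$ at most

$$\frac{CV}{\Lambda\,\delta\eta^2L}=CL^{-1/2}\,\frac V\Lambda .$$

The part where $b<\delta\Lambda$ lies in $k>\Lambda/4$. It is empty unless $M<\delta\Lambda$, and in that case $u\le2\delta V$ on it. By Eqs. (12) and (20), its contribution is at most

$$\frac{CV}\Lambda\int_{\Lambda/4}^\infty\min\big(\delta,\sqrt{\Lambda/k}\big)\frac{dk}k\le C\,\delta\ln(1/\delta)\,\frac V\Lambda .$$

Thus $\int_{k>\eta\Lambda}\zeta|w|=o(V/\Lambda)$. Combining this with Eqs. (12), (14) and (21), we arrive at

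$$\int\zeta|w|\,\big(|u-U|+\omega\big)=o(V^2/\Lambda).$$

We may therefore replace $u$ by $U$ and drop $\omega$ in Eqs. (16) and (18):

$$(M+2U)\,\partial_MU=-U+o(V),\qquad g\,\partial_gU-U=U\,\partial_MU+o(V^2/\Lambda).$$

Since $U\sim V$ and $M+2U\le3\Lambda$, these are the remaining relations in Eq. (7). Integration over $M$, with continuity at $M=0$, completes the proof of Theorem 1.

## 5 Crossing and Duality

### 5.1 Weak Coupling

Since $u\le\pi g/2$ and $\sigma\le1/(2k)$, dominated convergence gives

$$\lim_{g\to0}\frac Ug=F(M)\equiv\frac{M\ln M^2}{M^2-1}=\frac{\ln M}{\sinh\ln M},\qquad F(0)=0. \tag{22}$$

This is the function $1/T(M)$ of [1]. For $M_1<M_2$, the difference $F(M_1)-F(M_2)$ has the sign of $M_1M_2-1$. Together with Theorem 1, this proves Theorem 2(a).

On the curve $M_1M_2=1$ the first order cancels, so we need the second. For $M>0$, put $a=M^2$. Expansion of Eq. (2) gives $U=gF+g^2G+O(g^3)$, where

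$$G(M)=\int_0^\infty\frac{(s-a)\,h_M(s)\,ds}{(1+s)(s+a)^2},\qquad h_M(s)=\int_0^1\frac{M\,dx}{xa+1-x+x(1-x)s}.$$

Here $h_M=\mathcal K[M/(t+M^2)]$ is the one-loop mass function. The substitution $x\to1-x$ shows that $h_{1/M}(s)=h_M(as)$.

Take $M\le1$, and write $h=h_M$ and $Z=(1+s)(s+a)$. Rescaling $s$ in $G(1/M)$, we find

$$G(M)-G(1/M)=(1-a)\,\Gamma(M),\qquad \Gamma(M)=\int_0^\infty h(s)\,\frac{s(s+1+a)-a}{Z^2}\,ds. \tag{23}$$

We now show that $\Gamma>0$. The function $h$ is strictly decreasing. Since $xa+1-x\ge(1+a)x(1-x)$, it also satisfies $(s+1+a)h(s)\ge(1+a)h(0)$. Therefore

$$\Gamma>(1+a)h(0)\int_0^\infty\frac{s-d/2}{Z^2}\,ds,\qquad d=\frac{2a}{1+a}.$$

The ratio $(s+d)^2/Z$ is nondecreasing, because its logarithmic derivative is

$$\frac{s(1-a)^2}{(1+a)(s+d)Z}\ge0 .$$

Moreover $\int_0^\infty(s-d/2)(s+d)^{-4}ds=0$. Multiplying this integrand by the nondecreasing factor $(s+d)^4/Z^2$ gives a nonnegative integral. Hence $\Gamma(M)>0$.

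The quotient

$$\Phi\equiv\frac{U_1-U_2}{g(M_2-M_1)}=P+gQ+O(g^2) \tag{24}$$

is analytic for positive masses, including $M_1=M_2$ and $g=0$. The coefficient $P$ has the sign of $M_1M_2-1$, also on the diagonal. At $(M_1,M_2)=(M,1/M)$, Eq. (23) gives $Q=M\Gamma(M)>0$.

It follows that on every compact set of positive masses with $M_1M_2\ge1$, we have $\Phi>0$ for all sufficiently small $g>0$, uniformly on the set.

### 5.2 Light Fermion

Suppose that the total mass $\beta$ is small. By Eq. (5), for $t\le1$ the function $\sigma$ equals $\beta/(t+\beta^2)$ up to a factor between $(1+t)^{-1}$ and $1+t$. For $t\ge1$ it is at most $\beta\sqrt{1+t/4}/t$. Thus

$$U=g\beta\,\big(\ln\beta^{-2}+O(1)\big). \tag{25}$$

Since $U\le\beta$, the coupling must be small too.

Eq. (5) also shows that $w_-$ is supported in $t\le2\beta^2$, where it is at most $9/\beta^2$. So $\int w_-\le18$. For $4\beta^2\le t\le1$ we have $b^2\le t/3$, and hence $w\ge3/(8t)$.

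Let $M>0$ and $\gamma=g\partial_gb$. Let $\lambda\ge0$ be the smallest number for which $v=\gamma+\lambda b\ge0$. Then

$$v=\hat v-g\mathcal K[w_-v],\qquad \hat v=\lambda M+g\mathcal K[\sigma+w_+v+\lambda(\sigma-wb)].$$

The function $\hat v$ is positive, obeys Eq. (5), and bounds $v$ from above. Using Eq. (4) with $s$ and $t$ exchanged, we get

$$g\mathcal K[w_-v](s)\le Cg\,\frac{\hat v(0)}{1+s}\le\tfrac12\hat v(s).$$

So $v\ge\hat v/2>0$. If $\lambda$ were positive, $v$ would have a zero, because $\gamma$ vanishes at infinity. Therefore $\lambda=0$ and $\hat v/2\le\gamma\le\hat v$. This yields

$$g\,\partial_gU-U=g\int Dw\gamma\ge g\,\hat v(0)\,\big(c\ln\beta^{-2}-C\big).$$

The right side is positive whenever $\beta\le\beta_*$, where $\beta_*>0$ is a fixed constant.

In particular, $\beta$ increases with $g$ whenever $\beta\le\beta_*$, so it cannot descend through the level $\beta_*$. We conclude that *if $\beta(M,g)<\beta_*$, then $U(M,g')/g'$ is nondecreasing on $0<g'\le g$.* By continuity this statement also holds for $M=0$.

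### 5.3 Crossing Points

Let $M_2\ge N$. By Theorem 1, $U_2/g$ is strictly decreasing in $g$, so $U_2/g<F(M_2)$.

Suppose that $g$ is a crossing. Theorem 1 requires $g+M_1<N$, and hence $\beta_1\le2N$. Eq. (6) then gives

$$c\beta_1\le U_1/g=U_2/g<F(M_2).$$

Since $F(M_2)\to0$ as $M_2\to\infty$, we can choose $M_*\ge N$ so that $\beta_1<\beta_*$ whenever $M_2\ge M_*$.

By Sec. 5.2, the function $(U_1-U_2)/g'$ is then strictly increasing on $(0,g]$ and vanishes at $g'=g$. This has two consequences.

- There is no crossing below $g$. Since $g$ was an arbitrary crossing, there is at most one.
- The limit $F(M_1)-F(M_2)$ of this function at $g'=0$ is negative, so $M_1M_2<1$.

With part (a), this proves the first statement of Theorem 2(c).

As $M_2\to\infty$ we have $\beta_1\to0$. Eqs. (7) and (25) give

$$\beta_1\ln\beta_1^{-2}\sim\frac Ug\sim\frac{\ln M_2^2}{M_2}.$$

Hence $\beta_1M_2\to1$, and so $\beta_1\beta_2\to1$. Also $g\ln M_2^2\sim UM_2=\beta_1M_2-M_1M_2$. This completes the proof of (c).

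For (b), the range $g\ge N$ is covered by Theorem 1. If $M_2\ge M_*$, part (c) then gives $U_1>U_2$ at every coupling. The remaining pairs lie in the compact set $1/M_*\le M_1\le M_2\le M_*$, where Sec. 5.1 provides a common $g_1$. Theorem 2 is proved.

### 5.4 Correction to the Duality

The constant approximation is the equation $U=gF(M+U)$. Its expansion has the same first order as the exact one. Its second order is obtained by replacing $h(s)$ by $h(0)=F(M)$.

Eq. (24) therefore holds for it with the same $P$, and with $\Gamma$ replaced by the corresponding integral $\Gamma_c$. We define

$$\rho(M)=\frac{\Gamma_c}{\Gamma}=\frac{h(0)\displaystyle\int_0^\infty[s(s+1+a)-a]\,Z^{-2}\,ds}{\displaystyle\int_0^\infty h(s)\,[s(s+1+a)-a]\,Z^{-2}\,ds}. \tag{26}$$

The weight in these integrals equals $-(s/Z)'+(1+a)s/Z^2$. Integration by parts gives

$$\Gamma_c-\Gamma=\int_0^\infty\Big[-\frac{s\,h'}{Z}+(1+a)\frac{s\,(h(0)-h)}{Z^2}\Big]ds>0 .$$

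Since $\Gamma>0$, we have $1<\rho<\infty$.

The implicit function theorem, applied to Eq. (24), gives a unique small root in each case:

$$g_*\sim-\frac P{M\Gamma},\qquad g_c\sim-\frac P{M\Gamma_c}.$$

Thus $g_*/g_c\to\rho$. Both crossing masses are asymptotic to $F(M)$ times their couplings, so their ratio also tends to $\rho$.

By Eq. (1), the approximate crossing mass is asymptotic to $\varepsilon/(M_1+M_2)$. The exact one therefore satisfies $U(M_1+M_2)\sim\rho\varepsilon$. Inserting this into

$$\beta_1\beta_2=1-\varepsilon+U(M_1+M_2)+U^2$$

proves Eq. (8). The value $\rho(1)$ is computed in Appendix C, which completes the proof of Theorem 3.

## 6 Conclusion and discussion

We have shown that the crossing of purely dynamical masses is a property of the momentum-dependent ladder equation, for every pair with $M_1M_2<1$. This inequality is exactly the condition under which the weak-coupling order is reversed at strong coupling.

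Above a coupling that does not depend on the masses, a smaller bare mass always gives a larger purely dynamical mass. In the strong-coupling limit, half of a change in the bare mass is cancelled by the response of the interaction.

The duality relation (1) is recovered when one fermion is very heavy. Near $M_1M_2=1$, however, the constant approximation underestimates the crossing coupling by the factor $\rho>1$, although that coupling tends to zero. The reason is that the first order cancels there, and the crossing is fixed by the momentum dependence of the one-loop mass.

One question remains open. For $M_2<M_*$ we have not excluded additional pairs of crossings. For $M_1M_2\ge1$, such crossings could occur only in the bounded region $g_1<g<N$, $1/M_*<M_1<M_2<M_*$. We have not evaluated the constants $g_1$, $N$ and $M_*$. Vacuum polarization and vertex corrections are outside the present analysis, as they are in [1].

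## Appendix A: The positive solution

The bound $u\le\pi g/2$ follows from $\sigma\le1/(2k)$ and is proved in Appendix B of [1]. Since $|\nabla(1+q^2)^{-1}|\le(1+q^2)^{-1}$, we also have $|\nabla u|\le u$. For fixed parameters, any positive solution has $\sigma=O(D)$ and $w=O(D)$. The Feynman representation in Sec. 5.1 gives $\mathcal KD=O(\ln s/s)$, so $u=O(\ln s/s)$.

Let $M>0$. The map $b\mapsto M+g\mathcal K\sigma$ preserves the continuous functions with $M\le b\le M+\pi g/2$. Because $|w|b\le\sigma$, it contracts Thompson's metric $\sup|\ln(b/b')|$ [12] by the factor

$$\theta=\frac{\pi g}{2M+\pi g}<1 .$$

This gives existence and uniqueness. The same estimate shows that $g\mathcal K|w|$ has norm at most $\theta$ in the norm $\sup|v|/b$. Hence $1-g\mathcal Kw$ is invertible. This gives the existence and uniqueness of $\zeta$, and analyticity in $(M,g)$ follows from the implicit function theorem. Since $w\zeta=O(D)$, we have $\zeta=O(\ln t/t)$.

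Now let $M\to0$, with $g$ in a compact subset of $(0,\infty)$. The solutions are uniformly bounded and Lipschitz. Eq. (6) and $U\le\beta$ keep $\beta$ away from zero. By Eq. (5) and dominated convergence, every locally uniform limit is a positive solution for $M=0$.

Suppose that $b$ and $b'$ are two such solutions. Put

$$W=\frac{t+bb'}{(t+b^2)(t+b'^2)} .$$

Then $\sigma+\sigma'=W(b+b')$, and $|\sigma-\sigma'|<W|b-b'|$ wherever $t>0$ and $b\ne b'$. If the solutions differ, the symmetry of $\mathcal K$ gives

$$\int(\sigma+\sigma')|b-b'|\le\int(b+b')|\sigma-\sigma'|<\int(\sigma+\sigma')|b-b'| .$$

These integrals are finite, so this is impossible. The solution at $M=0$ is therefore unique, and $U$ is continuous there.

## Appendix B: Lower bound for $b^2+3s$

We prove that $b^2+3s\ge3g/2$ when $g+M$ is large. This is immediate if $M^2\ge3g/2$, so we may assume that $g$ is large.

Fix $p$, and let $\langle\cdot\rangle$ denote the average over the circle $|k-p|^2=x$. The circular average of the propagator is the kernel $\mathcal K$, so Eq. (4) gives

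$$\langle b\rangle\le b(p)\sqrt{1+x/4}.$$

The inequality $1+|y+q|^2\le(2+q^2)(1+y^2)$ gives $b(k)\ge b(p)/(2+x)$ on the circle. Also $\langle t\rangle=s+x$.

We use $\langle\sigma\rangle\ge1/\langle b+t/b\rangle$ in Eq. (2) and divide by $b=b(p)$:

$$1\ge g\int_0^\infty\frac{dx}{(1+x)\big[b^2\sqrt{1+x/4}+(s+x)(2+x)\big]} .$$

The square bracket is at most $(b^2+3s)(1+x/3)+x(2+x)$. If $b^2+3s<3g/2$, we would therefore have

$$1\ge\int_0^\infty\frac{dx}{(1+x)\big[(3+x)/2+x(2+x)/g\big]} .$$

As $g\to\infty$, the right side tends to $\ln3>1$. This is a contradiction for all sufficiently large $g$.

## Appendix C: Evaluation of $\rho(1)$

At $M=1$ the one-loop mass is

$$h(s)=\frac2{\sqrt{s(s+4)}}\ln\frac{\sqrt{s+4}+\sqrt s}{\sqrt{s+4}-\sqrt s},$$

and it satisfies $s(s+4)h'+(s+2)h=2$. Put $S_n=\int_0^\infty h\,(1+s)^{-n}ds$. Then $\Gamma(1)=S_2-2S_4$ and $\Gamma_c(1)=1/3$.

We multiply the differential equation by $(1+s)^{-n}$ and integrate by parts. For $n=1$, the boundary term cancels the logarithmic divergence, since $sh-2\ln s\to0$. For $n=1,2,3$ we obtain

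$$S_1=3S_2,\qquad S_1+3S_2-6S_3=2,\qquad 2S_2+5S_3-9S_4=1 .$$

The Feynman representation gives

$$S_1=-2\int_0^1\frac{(1+x)\ln x}{1+x^3}\,dx=3\ell .$$

Hence $S_2=\ell$, $S_3=\ell-\frac13$ and $S_4=(21\ell-8)/27$. It follows that $\Gamma(1)=(16-15\ell)/27$ and $\rho(1)=9/(16-15\ell)$.

As a check, $G(1)=S_2-2S_3=\frac23-\ell=-0.1146\ldots$. To second order this gives $U/g=0.99885$ at $M=1$, $g=0.01$. The numerical value in Table 1 of [1] is $0.99887$.
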